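\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tn}{\tilde\nu}
\begin{document}
\title{On multidimensional integrable hierarchies\\ with a spectral curve of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The general $(N+2)$-dimensional hierarchy of commuting vector fields is extended from the Riemann sphere to moving spectral curves of arbitrary genus. Its generating relation is shown to be equivalent to a closed system of Lax-Sato equations, and for $N\geqslant2$ to a part of its own components. We solve the holomorphic Cauchy problem and prove that a nonlinear Riemann problem gives all convergent solutions. Every regular Lax system of vector fields on a family of compact Riemann surfaces is locally induced from these hierarchies. An elliptic analogue of the Manakov-Santini system is obtained explicitly.
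\end{abstract}

\section{Introduction}
Starting from the general $(N+2)$-dimensional hierarchy of Bogdanov \cite{B09}, which builds on \cite{BDM07}, we construct its counterpart on a spectral curve of any genus $g$. The main statement of \cite{B09} is the equivalence of a generating relation to Lax-Sato equations on the Riemann sphere; a dressing scheme is also sketched there. The cases $N=1,2$ contain the systems of Manakov and Santini \cite{MS06} and of Dunajski \cite{Dun02}.

We prove the equivalence for all $N$ and $g$, with the moduli of the curve as dynamical variables (Proposition \ref{main}). For $N\geqslant2$ the components containing $\d\lambda$ already imply the whole relation, which sharpens \cite{B09} even for $g=0$. We then prove solvability and completeness of the dressing scheme (Proposition \ref{dress}) and solve the Cauchy problem (Proposition \ref{cauchy}). The hierarchies contain every regular Lax system with compact smooth spectral curves (Proposition \ref{univ}). The simplest new case, $N=g=1$, gives a determined six-component system with a Lax pair on a plane cubic (Proposition \ref{ell}). All results are local in the times and holomorphic.

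Later work on the hierarchy of \cite{B09} treats two punctures \cite{B10}, other projectors \cite{Sz16}, symmetries \cite{B26} and the underlying geometry \cite{DFK15,CK21,FK16,FK25}. The spectral curve there is rational. Curves of higher genus occur in the universal Whitham hierarchy \cite{Kr94} and in Whitham type systems \cite{Od13}, which rely on Hamiltonian vector fields in two variables. To our knowledge, the hierarchy of unreduced vector fields has not been constructed in positive genus.

Three ideas are borrowed. Moving poles governed by a vector bundle were introduced for matrix Lax equations by Krichever and Novikov \cite{KN80} (see also \cite{Kr02}). Solving equations by deforming curves is the twistor method of Penrose \cite{Pen76}, based on Kodaira's theorem \cite{Kod62}; see \cite{Mer96} for general Kodaira families and \cite{Tak89,TT95} for its Riemann problem form. Recovering the $\p_\lambda$-components of Lax fields from the other components extends the normal lift of \cite{CK21}.

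\section{General ($N+2$)-dimensional hierarchy of genus $g$}
Fix $N\geqslant1$, $g\geqslant0$ and $m\geqslant\max(1,2g-1)$. The times are $\bt=(t^j_n)$, $1\leqslant j\leqslant N$, $0\leqslant n\leqslant m$. We put $x^j=t^j_0$ and call the other times higher. They range over a ball $B$ about the origin, shrunk when necessary, and all objects depend on them holomorphically. The cutoff $m$ is removed in Section \ref{secdress}.

Consider triples consisting of a compact Riemann surface $\Gamma$ of genus $g$, a point $P$, and the 2-jet of a local parameter at $P$. They have no automorphisms. Let $\mathcal U\to\mathcal M$ be a local universal family of such triples. Its Kodaira-Spencer map
\begin{equation}\label{KS}
T_\mu\mathcal M\to H^1(\Gamma,T_\Gamma(-3P))
\end{equation}
is an isomorphism, and $\dim\mathcal M=3g$. We fix a local parameter $\lambda^{-1}$ on $\mathcal U$ representing the 2-jet; for $g=0$, $\lambda$ is the global coordinate. The letter $z$ denotes any local fibre coordinate on $\mathcal U$.

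The unknowns are a map $\mu:B\to\mathcal M$ and formal series $\bPsi=(\Psi^0,\dots,\Psi^N)$,
\begin{equation}\label{series}
\Psi^0=\lambda+\sum_{n\geqslant1}\Psi^0_n(\bt)\lambda^{-n},\qquad
\Psi^j=\sum_{n=0}^m t^j_nk^n+\sum_{n\geqslant1}\Psi^j_n(\bt)k^{-n},
\end{equation}
where $k=\Psi^0$. Let $\cC=\mu^*\mathcal U$ be the resulting family of curves $\Gamma_\bt$, with marked section $P$. Put $\p_0=\p/\p\lambda$, $\p_j=\p/\p x^j$, $J_{il}=\p_i\Psi^l$ and $J_0=\det J$. The $N\times N$ matrix $G^j_l=\p_l\Psi^j|_k$ of derivatives at fixed $k$ is $1+O(\lambda^{-1})$. Hence $J_0=k_\lambda\det G=1+O(\lambda^{-1})$ and $J$ is invertible. Introduce
\[
\Omega=J_0^{-1}\d\Psi^0\wedge\dots\wedge\d\Psi^N,\qquad \omega=\iota_{\p_\lambda}\Omega ,
\]
where $\d$ acts on the times and on $\lambda$. The generating relation is
\begin{equation}\label{gen}
\Omega\otimes\p_\lambda\in H^0\bigl(\cC,\ \Lambda^{N+1}T^*\cC\otimes T_\Gamma(*P+\gamma)\bigr),\qquad \deg\gamma\leqslant Ng .
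\end{equation}
It means that the series is the expansion at $P$ of a meromorphic section on $\cC$. The other poles of this section are bounded by some effective divisor $\gamma$, disjoint from $P$ and of degree at most $Ng$ on the fibres. In a chart we write the section as $\Omega_z\otimes\p_z$. For $g=0$ relation (\ref{gen}) is the relation $\Omega_-=0$ of \cite{B09}.

We also consider the weaker relation
\begin{equation}\label{weak}
\text{the coefficients of $\omega$ belong to }H^0\bigl(\cC,\cO(*P+\gamma)\bigr),\qquad\deg\gamma\leqslant Ng .
\end{equation}

\medskip
The Lax-Sato form requires additional variables at the poles. Take points $q_s\in\Gamma_0\setminus P$ and holomorphic germs $\bPhi_s:(\cC,q_s)\to\C^{N+1}$ with $\p_z\bPhi_s\ne0$. Suppose that on $\Gamma_0$ the Jacobians $\det\p\bPhi_s/\p(z,x)$ vanish at the points $q_s$, to total order $Ng$.

By a \emph{field} we mean an expression $Y=b\,\p_z+\sum_ja^j\p_j$ with meromorphic coefficients on $\Gamma_\bt$, regarded as tangent to the slice of $\cC$ on which the higher times are fixed. A field is \emph{regular} near $q_s$ if $Y\bPhi_s$ is holomorphic, and elsewhere if its coefficients are holomorphic.

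The vectors $a=(a^j)$ of regular fields form a sheaf $\cN\supset\cO^N$. Near $q_s$ it is identified with $\cO^{N+1}/\cO\,\p_z\bPhi_s$ by $a\mapsto\sum a^j\p_j\bPhi_s$. Thus $\cN$ is a vector bundle of rank $N$ and degree $Ng$. We call the germs \emph{admissible} if $H^0(\cN(-P))=0$ on $\Gamma_0$. By the Riemann-Roch theorem and semicontinuity, we then have
\begin{equation}\label{van}
H^0(\Gamma_\bt,\cN(-P))=H^1(\Gamma_\bt,\cN(-P))=0
\end{equation}
for small $\bt$.

Admissible germs exist for every $\mu$. Take $N$ general divisors $\gamma^{(j)}$ of degree $g$, and at a point $z=0$ of $\gamma^{(j)}$ put $\bPhi=(z,x^1,\dots,zx^j,\dots,x^N)$. Then $\cN=\bigoplus_j\cO(\gamma^{(j)})$. In general, the germs $\bPhi_s$ are a nonlinear counterpart of the Tyurin parameters of \cite{KN80}.

\begin{lemma}\label{proj}
Let the germs be admissible, and let $\hat V=\sum_{i=0}^NV^i\p_i$ have Laurent series coefficients. For each $\bt$ there is a unique pair consisting of a vector $\dot\mu\in T_\mu\mathcal M$ and a collection $\hat V_+=(Y^{(z)})$ of fields in the charts, regular outside $P$, such that
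\begin{equation}\label{glue}
Y^{(z')}=Y^{(z)}-(\dot\mu\cdot\p_\mu z')\,\p_{z'},\qquad Y^{(\lambda)}-\hat V=O(\lambda^{-1}).
\end{equation}
The last condition refers to all $N+1$ coefficients. The pair depends holomorphically on $\bt$.
\end{lemma}
\begin{proof}
Let $E$ be the sheaf of fields that are regular outside $P$ and are $O(\lambda^{-1})$ at $P$. There is an exact sequence
\[
0\to T_\Gamma(-3P)\to E\to\cN(-P)\to0 .
\]
By (\ref{van}), $H^0(E)=0$ and $H^1(E)=H^1(T_\Gamma(-3P))$.

Choose an atlas in which $P$ lies only in the chart $\lambda$. The cocycle $(\dot\mu\cdot\p_\mu z')\p_{z'}$ represents, up to sign, the image of $\dot\mu$ under (\ref{KS}). Problem (\ref{glue}) is solvable exactly when this class cancels the class in $H^1(E)$ of the principal part of $\hat V$. This determines $\dot\mu$, and $H^0(E)=0$ determines $\hat V_+$. The dimensions of these cohomology groups do not depend on $\bt$, so the solution is holomorphic in $\bt$.
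\end{proof}

For $g=0$ there are no germs and no moduli, and $\hat V_+$ is the polynomial part of $\hat V$. In any genus, apply the lemma to
\[
\hat V^j_n=\sum_{i=0}^NJ^{-1}_{ji}(\Psi^0)^n\p_i ,
\]
and denote the result by $(\dot\mu^j_n,\hat V^j_{n+})$.

\begin{prop}\label{main}
Relation (\ref{gen}) holds if and only if there are admissible germs $\bPhi_s$ such that, for all higher times,
\begin{equation}\label{LS}
\frac{\p\bPsi}{\p t^j_n}=\hat V^j_{n+}\bPsi,\qquad
\frac{\p\bPhi_s}{\p t^j_n}=\hat V^j_{n+}\bPhi_s,\qquad
\frac{\p\mu}{\p t^j_n}=\dot\mu^j_n .
\end{equation}
If $N\geqslant2$ and $m\geqslant2g+1$, then (\ref{gen}) is also equivalent to (\ref{weak}).
\end{prop}

The right-hand sides of (\ref{LS}) involve only $\mu,\bPsi,\bPhi_s$ and their first derivatives along the curve and in $x$. So (\ref{LS}) is a closed evolutionary system.

For each time $\tau$ define a formal field $Y_\tau=b_\tau\p_\lambda+\sum_ja^j_\tau\p_j$ by $\p_\tau\bPsi=Y_\tau\bPsi$, and put $D_\tau=\p_\tau-Y_\tau$. With $\theta^0=\d\lambda+\sum_\tau b_\tau\d\tau$ and $\theta^j=\sum_\tau a^j_\tau\d\tau$ we have
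\[
\d\Psi^l=\sum_iJ_{il}\theta^i,\qquad \omega=\theta^1\wedge\dots\wedge\theta^N,\qquad\Omega=\theta^0\wedge\omega .
\]
Let $e_j$ be the standard basis of $\C^N$. For $\tau=t^j_n$ the form of the series (\ref{series}) gives
\begin{equation}\label{asym}
Ga_\tau=k^ne_j+O(\lambda^{-1}),\qquad Y_\tau k=O(\lambda^{-1}).
\end{equation}
The coefficients of $\hat V^j_n$ satisfy the same equations without the remainders. Therefore
\begin{equation}\label{asym2}
Y_\tau-\hat V^j_n=O(\lambda^{-1}).
\end{equation}
The proof of the proposition rests on the fact that $Ng$ is the least possible number of poles.

\begin{lemma}\label{count}
Assume (\ref{weak}). On a fibre $\Gamma_\bt$ let $\cN$ be the sheaf generated by the meromorphic vector functions $a_\tau$ outside $P$, and equal to $\cO^N$ near $P$. Then $\deg\cN=\deg\gamma=Ng$, condition (\ref{van}) holds, and the $a_\tau$ form a basis of $H^0(\cN(mP))$. If $\varphi$ is a local equation of $\gamma$, then $\varphi\omega$ has no zeros outside $P$.
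\end{lemma}
\begin{proof}
The $a^j_\tau$ are, up to sign, coefficients of $\omega$, so they are meromorphic. Since $a_{x^j}=e_j$, the sheaf $\cN$ contains $\cO^N$ with a torsion quotient. Outside $P$ its determinant is generated by the coefficients of $\omega$. Hence $\det\cN=\cO(\gamma')$ with $\gamma'\leqslant\gamma|_{\Gamma_\bt}$.

As $m\geqslant2g-1$, we have $H^1(\cO(mP))=0$, and so $H^1(\cN(mP))=0$. It follows that
\[
\dim H^0(\cN(mP))=\deg\gamma'+N(m+1-g)\leqslant N(m+1).
\]
By (\ref{asym}) the $a_\tau$ are $N(m+1)$ sections of $\cN(mP)$, and no nontrivial combination of them vanishes at $P$ as a vector function. So they form a basis, $\gamma'=\gamma|_{\Gamma_\bt}$ has degree $Ng$, and $H^0(\cN(-P))=0$. The Riemann-Roch theorem gives $H^1(\cN(-P))=0$. Finally, the equality of the two divisors says that $\varphi\omega$ has no zeros.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
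(\ref{gen})$\Rightarrow$(\ref{LS}). The form $\varphi\Omega_z$ is holomorphic outside $P$. It is decomposable, because the Pl\"ucker relations hold for its expansion at $P$. By Lemma \ref{count}, $\iota_{\p_z}(\varphi\Omega_z)=\varphi\omega$ does not vanish. Thus the kernel of $\varphi\Omega_z$ is a holomorphic distribution $\cF$ of corank $N+1$ on $\cC\setminus P$, which nowhere contains $\p_z$.

The $D_\tau$ extend to meromorphic vector fields on $\cC$ that span $\cF$ outside $\gamma$. The commutator $[D_\tau,D_{\tau'}]$ is a combination of $\p_0,\dots,\p_N$ annihilating $\bPsi$, so it is zero. Hence $\cF$ is integrable.

At each point $q_s$ of $\gamma\cap\Gamma_0$ take any $N+1$ independent first integrals $\bPhi_s$ of $\cF$. Then $\p_z\bPhi_s\neq0$, and $\d\Phi^0_s\wedge\dots\wedge\d\Phi^N_s$ is a nonvanishing multiple of $\varphi\Omega_z$. So the Jacobian of $\bPhi_s$ is a local equation of $\gamma$.

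The fields $Y_\tau$ are regular, since $Y_\tau\bPhi_s=\p_\tau\bPhi_s$. Therefore the bundle defined by the germs contains the bundle of Lemma \ref{count}. Both have degree $Ng$, so they coincide and the germs are admissible. Since $D_\tau$ is globally defined, the fields $Y_\tau$ in different charts obey the first rule in (\ref{glue}) with $\dot\mu=\p_\tau\mu$. The second rule is (\ref{asym2}). Uniqueness in Lemma \ref{proj} now gives (\ref{LS}).

(\ref{LS})$\Rightarrow$(\ref{gen}). By (\ref{glue}) and the equation for $\mu$, the operators $\p/\p t^j_n-\hat V^j_{n+}$ are global meromorphic vector fields on $\cC$. In each chart let $\Omega_z$ be the $(N+1)$-form annihilated by them whose $\d z\wedge\d x^1\wedge\dots\wedge\d x^N$ coefficient is $1$. Then $\Omega_z\otimes\p_z$ is global, and its expansion at $P$ is $\Omega\otimes\p_\lambda$. Near $q_s$ the form $\Omega_z$ equals $\d\Phi_s^0\wedge\dots\wedge\d\Phi_s^N$ divided by the Jacobian of $\bPhi_s$. It is holomorphic at all other points outside $P$. So it has at most $Ng$ poles.

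(\ref{weak})$\Rightarrow$(\ref{gen}). By Lemma \ref{count}, outside $P$ the form $\varphi\omega$ defines a subbundle $\cK$ of corank $N$ in the pull-back of $TB$, with quotient $\cN$. Let $\vartheta^1,\dots,\vartheta^N$ be a local holomorphic frame of its annihilator. For $m\geqslant2g+1$ we have $H^1(\cN(mP-2q))=0$ at every $q$, so combinations of the $a_\tau$ take arbitrary 1-jets at $q$. Hence the $2N$ forms $\vartheta^l$, $\p_z\vartheta^l$ are independent at every point.

We look for $\vartheta^0=\d z+\eta$, with $\eta$ a combination of the $\d\tau$, such that $\d\vartheta^l\equiv0$ modulo $\vartheta^0,\dots,\vartheta^N$ for $l\geqslant1$. This condition does not depend on the frame or on $z$. It reads
\begin{equation}\label{lift}
\eta\wedge\p_z\vartheta^l=\d_\bt\vartheta^l\quad\text{on }\cK,\qquad l=1,\dots,N .
\end{equation}
A 1-form proportional to two independent 1-forms is zero. So for $N\geqslant2$ this linear system for $\eta|_\cK$ has trivial kernel at every point.

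Near $P$, in the frame $\theta^l$, the system has meromorphic coefficients and the formal solution $\vartheta^0=\theta^0$. By Cramer's rule this solution is meromorphic. The solvability conditions of (\ref{lift}) thus hold near $P$, and everywhere by analytic continuation. The unique solution is holomorphic outside $P$, because the rank of the system is constant there. Then $\Omega_z=\vartheta^0\wedge\omega$ satisfies (\ref{gen}). The converse implication is obvious.
\end{proof}

The restriction $N\geqslant2$ is necessary for every $m$. Take $N=1$, $g=0$ and $T(\lambda)=\sum_{n\leqslant m}t_n\lambda^n$, and define the series by
\[
\lambda-k=k^{-2m}T'(\lambda),\qquad \Psi^1=T(\lambda)-\tfrac12k^{2m}(\lambda-k)^2 .
\]
They have the form (\ref{series}), and $\p\Psi^1/\p t_n|_k=\lambda^n$, so (\ref{weak}) holds. But $b_{t_1}=-\lambda^{-2m}+\dots$ is not a polynomial, so (\ref{gen}) fails.

For $g\geqslant1$ the hierarchy is not a rational one in other variables. Indeed, for $m\geqslant2g+1$ we have $H^1(\cN(mP-q-q'))=0$ for all $q,q'$. Hence the projections of the Lax planes $\cF_q$ to $T_\bt B$ embed $\Gamma_\bt$ in a Grassmannian. This curve is unchanged by transformations of the times and of the spectral variable. For a system induced from genus zero it is rational.

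\section{Elliptic Manakov-Santini hierarchy}
Let $N=g=1$ and $(x,y,t)=(t_0,t_1,t_2)$. We write the curve as a plane cubic,
\begin{equation}\label{cubic}
\nu\tn=\alpha\zeta+\beta,\qquad \tn:=\zeta^2+e-\nu .
\end{equation}
It is smooth when the quartic $(\zeta^2+e)^2-4(\alpha\zeta+\beta)$ has simple roots, which we assume. It has two points at infinity. At $P$ we have $\nu\sim\zeta^2$ and $\tn=\alpha\zeta^{-1}+O(\zeta^{-2})$; at $\gamma$ the roles of $\nu$ and $\tn$ are exchanged.

For eight functions $e,\alpha,\beta,h,c,f,\rho,\kappa$ of $x,y,t$ put
\begin{gather*}
\delta_1=\p_y+h\p_x,\qquad\delta_2=\p_t-c\p_y-f\p_x,\qquad u=h+c,\\
r=\tfrac12(e_x-3\alpha\kappa),\qquad s=\delta_1u+\tfrac12(e_x-\alpha\kappa),
\end{gather*}
and consider the system
\begin{equation}\label{EMS}
\begin{aligned}
\delta_1e&=2eu_x-2\alpha_x-3\alpha\rho-4\beta\kappa,\\
\delta_1\alpha&=3\alpha u_x+\beta_x+2\beta\rho-2e\alpha\kappa,\\
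\delta_1\beta&=4\beta u_x-e\alpha_x-\alpha r-2e\alpha\rho-2e\beta\kappa,\\
\delta_2e&=2es-3\alpha h_x-\beta_x,\\
\delta_2\alpha&=3\alpha s-\alpha e_x+2\beta h_x,\\
\delta_2\beta&=4\beta s-\beta e_x-2e\alpha h_x+\tfrac12\alpha\alpha_x,\\
\delta_1h&=hc_x-f_x-\tfrac12(e_x+\alpha\kappa),\\
\delta_2h&=h\,\delta_1c-\delta_1f-ec_x+\tfrac12\alpha_x+\alpha\rho+2\beta\kappa .
\end{aligned}
\end{equation}
Its Lax pair is
\begin{equation}\label{pair}
\begin{aligned}
D_1={}&\delta_1-\zeta\p_x+\bigl(r+u_x\zeta+(\rho+\kappa\zeta)\tn\bigr)\p_\zeta\\
&+\bigl(-\alpha_x-\alpha\rho-2\beta\kappa-\alpha\kappa\zeta+2u_x\nu\bigr)\p_\nu,\\
D_2={}&\delta_2-\nu\p_x+\bigl(-\tfrac12\alpha_x+s\zeta+u_x\nu-c_x\tn\bigr)\p_\zeta\\
&+\bigl(-\alpha(u_x+h_x)+(2s-e_x)\nu+2u_x\zeta\nu\bigr)\p_\nu .
\end{aligned}
\end{equation}

\begin{prop}\label{ell}
\begin{enumerate}
\item[(i)] The first two flows of the hierarchy with $N=g=1$ satisfy (\ref{EMS}).
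\item[(ii)] For every solution of (\ref{EMS}), the fields (\ref{pair}) are tangent to (\ref{cubic}) and satisfy $[D_1,D_2]=-(D_1c)D_1$ on it. Their span extends to $P$ and $\gamma$ as a distribution not containing the fibre direction.
\item[(iii)] Elimination of $\rho,\kappa$ gives a determined first order quasilinear system of six equations. Its general holomorphic solution depends on six functions of two variables.
\end{enumerate}
\end{prop}
\begin{proof}
(i) With $v=\Psi^1_1$, formula (\ref{asym}) gives $a_y=k-v_x+O(k^{-1})$ and $a_t=k^2-v_xk+O(1)$. The function $a_y$ has degree two, with poles at $P$ and $\gamma$. Let $\nu=k^2+\dots$ have its only pole at $P$ and vanish at $\gamma$, and let $\tn$ be its value on the other sheet of $a_y$. Then $\nu+\tn$ is a monic quadratic polynomial in $a_y$, and $\nu\tn$ is at most linear. Completing the square, we obtain (\ref{cubic}) with
\[
a_y=\zeta-h,\qquad a_t=\nu+ca_y+f,\qquad\zeta=k-u+\zeta_1k^{-1}+\dots .
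\]

Put $D_1=D_y$ and $D_2=D_t-cD_y$, so that $[D_1,D_2]=-(D_1c)D_1$. At $\gamma$ the fields $\zeta^{-1}D_1$ and $D_2$ project to holomorphic sections of $\cK$, so they are holomorphic. At $P$ we have $D_ik=0$. It follows that the poles of $D_1\zeta$, $D_1\nu$, $D_2\zeta$, $D_2\nu$ are bounded by $P+3\gamma$, $2P+\gamma$, $2P+2\gamma$, $3P$ respectively. Thus
\begin{align*}
D_1\zeta&=r+r_1\zeta+(\rho+\kappa\zeta)\tn,& D_1\nu&=\sigma_0+\sigma_1\zeta+\sigma_2\nu,\\
D_2\zeta&=s_0+s\zeta+s_2\nu+s_3\tn,& D_2\nu&=\tau_0+\tau_1\nu+\tau_2\zeta\nu,
\end{align*}
with coefficients to be found. Differentiating the expansion of $\zeta$ gives $r_1=s_2=u_x$ and $s=-\p_x\zeta_1=\delta_1u+r+\alpha\kappa$.

The $\p_x$-component of the commutation relation is
\[
D_1\nu=D_2(\zeta-h)-(\zeta-h)D_1c-D_1f .
\]
It is equivalent to $s_3=-c_x$, $\sigma_2=2u_x$ and
\begin{equation}\label{sig}
\sigma_1=s+f_x-\delta_1c-hc_x,\qquad \sigma_0=s_0-\delta_2h-\delta_1f+h\,\delta_1c-ec_x .
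\end{equation}
Tangency to (\ref{cubic}) means
\[
(\tn-\nu)D_i\nu+(2\zeta\nu-\alpha)D_i\zeta+\nu D_ie-\zeta D_i\alpha-D_i\beta=0 .
\]
Using $\zeta^2=\nu+\tn-e$ and $\nu\tn=\alpha\zeta+\beta$, expand this in the independent functions $1,\zeta,\nu,\tn,\zeta\nu,\zeta\tn,\nu^2,\zeta\nu^2$. For $i=1$ the coefficients of $\nu^2,\zeta\tn,\zeta\nu,\tn$ give
\[
\sigma_2=2r_1,\quad\sigma_1=-\alpha\kappa,\quad 2r=e_x-3\alpha\kappa,\quad\sigma_0=-\alpha_x-\alpha\rho-2\beta\kappa .
\]
For $i=2$ the coefficients of $\zeta\nu^2,\nu^2,\tn,\zeta\nu$ give
\[
\tau_2=2s_2,\quad\tau_1=2s-e_x,\quad\tau_0=-\alpha(2s_2+s_3),\quad2s_0=-\alpha_x .
\]
This proves (\ref{pair}). The coefficients of $\nu,\zeta,1$ give the first six equations of (\ref{EMS}), and (\ref{sig}) becomes the last two.

(ii) The same identities show that $D_1,D_2$ are tangent to (\ref{cubic}), and that $Y=[D_1,D_2]+(D_1c)D_1$ annihilates $x,y,t$. So along the curve $Y=\phi\,(\nu-\tn)\p_\zeta$, where $(\nu-\tn)\p_\zeta$ is a nonvanishing holomorphic vector field and $\phi$ has no finite poles.

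At $\gamma$ the fields $\zeta^{-1}D_1$ and $D_2$ are holomorphic, with independent projections. Their commutator is $\zeta^{-1}Y$ plus a multiple of $\zeta^{-1}D_1$. The $\p_x$-component shows that the multiplier is holomorphic. Hence $\phi$ has at most a simple pole at $\gamma$.

At $P$ we have $D_1(\zeta+u)=s+O(\zeta^{-1})$ and $D_2(\zeta+u)=s\zeta+O(1)$. The terms $s_x\zeta^2$ cancel in the commutator, so $Y(\zeta+u)=O(\zeta)$ and $\phi(P)=0$. An elliptic function with at most one simple pole is constant, and therefore $\phi=0$. Finally, $\zeta^{-1}D_1$ and $\zeta^{-1}D_2-\nu\zeta^{-2}D_1$ are holomorphic at $P$, with projections $-\p_x$ and $-\delta_1$ there.

(iii) The coefficients of $s$ in equations 4--6, and of $\rho$ and $\kappa$ in equations 1--3, are the columns of the matrix in
\[
\det\begin{pmatrix}2e&-3\alpha&-4\beta\\3\alpha&2\beta&-2e\alpha\\4\beta&-2e\alpha&\frac32\alpha^2-2e\beta\end{pmatrix}
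=\tfrac{27}2\alpha^4+36e\alpha^2\beta-8e^3\alpha^2-8e^2\beta^2+32\beta^3 .
\]
This is $-1/512$ times the discriminant of the quartic, so it is nonzero. In particular, equations 1--3 determine $\rho,\kappa$ and leave one further equation.

Take a covector that vanishes on $\p_x$ but on neither $\delta_1$ nor $\delta_2$, and an element of the kernel of the symbol. Equations 1--6 give a linear relation between the three columns. So the amplitudes of $s,\rho,\kappa$ vanish, and with them those of $e,\alpha,\beta$. The definition of $s$ and the last two equations then force the amplitudes of $u,h,f$ to vanish. The covector is noncharacteristic, and the Cauchy-Kovalevskaya theorem applies.
\end{proof}

For the Manakov-Santini system the conormals of the Lax planes form a conic, which defines its Einstein-Weyl geometry \cite{DFK15,CK21}. For (\ref{EMS}) they form the smooth cubic (\ref{cubic}).

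\section{Dressing scheme}\label{secdress}
Let $\Sigma$ be a compact bordered Riemann surface of genus $g$ with one analytic boundary circle. Holomorphic on a closed set will mean holomorphic in a neighbourhood of it. Let $\mathbf F=(F^0,\dots,F^N)$ map a neighbourhood of $\p\Sigma\times\{0\}$, $0\in\C^N$, biholomorphically into $\C^{N+1}$. We seek $\C^N$-valued functions $\bchi$, holomorphic on $\Sigma$, and $\mathbf f$, holomorphic for $R\leqslant|k|<\infty$, such that
\begin{equation}\label{RH}
\begin{gathered}
f^j\bigl(F^0(q,\bchi(q))\bigr)=F^j(q,\bchi(q)),\quad q\in\p\Sigma,\\
f^j(k)=\sum_{n=0}^mt^j_nk^n+O(k^{-1}).
\end{gathered}
\end{equation}
We assume that a solution $(0,\mathbf f_0)$ is given at $\bt=0$. We also assume that $F^0(\cdot,0)$ maps $\p\Sigma$ diffeomorphically onto the circle $|k|=R$, with the side of $\Sigma$ going inside.

The data are \emph{regular} if the linearized problem
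\[
\delta f^j-\sum_l\Bigl(\frac{\p F^j}{\p\chi^l}-\frac{\d f_0^j}{\d k}\frac{\p F^0}{\p\chi^l}\Bigr)\Big|_{\bchi=0}\delta\chi^l=\phi^j,\qquad\delta\mathbf f=O(k^{-1}),
\]
has a unique solution for every $\phi$ holomorphic on $\p\Sigma$.

A solution of (\ref{RH}) defines a curve $\Gamma_\bt$, glued from $\Sigma$ and the exterior disc by $k=F^0(q,\bchi(q))$. It also defines the series $\Psi^0=k$, $\Psi^j=f^j(k)$. For $g=0$ this is the Riemann problem of \cite{B09}. We call series (\ref{series}) \emph{convergent} if $k^{-1}$ and $k^{-m}\Psi^j$ are holomorphic in a neighbourhood of $P$ in $\cC$.

\begin{prop}\label{dress}
For regular data, problem (\ref{RH}) has a solution through $(0,\mathbf f_0)$ that is holomorphic in $\bt$. Every holomorphic family of solutions through $(0,\mathbf f_0)$ is induced from it. This solution satisfies (\ref{gen}). Conversely, every convergent solution of (\ref{gen}) is obtained in this way from regular data.
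\end{prop}

\begin{prop}\label{cauchy}
At zero higher times prescribe arbitrarily a holomorphic map $\mu(x)$, convergent series (\ref{series}), and admissible germs $\bPhi_s$. Then (\ref{LS}) has a unique convergent solution with these initial data.
\end{prop}

Thus the flows (\ref{LS}) are compatible. By uniqueness, the solution with cutoff $m+1$ restricts to the solution with cutoff $m$. The sequence of these germs is the solution of the hierarchy with infinitely many times.

We use Kodaira's theorem \cite{Kod62} in the following form. Let $\Gamma$ be a compact submanifold of a complex manifold, and suppose that its normal bundle has $H^1=0$. Then $\Gamma$ belongs to a holomorphic family of submanifolds with a smooth base, whose tangent space at $\Gamma$ is mapped isomorphically onto $H^0$ of the normal bundle. Every holomorphic family of submanifolds through $\Gamma$ is locally induced from this one.

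Let $Z$ be a germ of a complex $(N+1)$-fold along a compact curve $\Gamma$ of genus $g$. Let $(w,\psi^1,\dots,\psi^N)$ be coordinates centred at $P\in\Gamma$, with $w$ a local parameter on $\Gamma$. Denote by $Z_m$ the germ obtained by replacing this chart with the chart $(w,w^m\psi)$, the gluing along an annulus around $P$ being retained.

\begin{lemma}\label{kod}
Suppose that the normal bundle $\cN$ of $\Gamma$ in $Z$ satisfies (\ref{van}). Then the deformations of $\Gamma$ in $Z_m$ are parametrized by the coefficients $\bt$ of the polynomial part of $\psi$ in $k=1/w$. The functions $\Psi^0=k$, $\Psi^j=\psi^j$ on this family satisfy (\ref{gen}). Pull-backs of local coordinates on $Z$ can be taken as the germs $\bPhi_s$ in (\ref{LS}).
\end{lemma}
\begin{proof}
The normal bundle in $Z_m$ is $\cN(mP)$. By (\ref{van}) it has $H^1=0$, and its sections are determined by their polynomial parts, which are arbitrary. Kodaira's theorem gives a family $\cC$ on whose base the $t^j_n$ are coordinates. The 2-jet of $w$ determines $\mu(\bt)$, and the series have the form (\ref{series}).

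Let $\bPhi$ be the pull-back to $\cC$ of any chart of $Z_m$. The expression
\[
\frac{\d\Phi^0\wedge\dots\wedge\d\Phi^N}{\det\p\bPhi/\p(z,x)}\otimes\p_z
\]
depends neither on the chart nor on $z$. So it is a global meromorphic continuation of $\Omega\otimes\p_\lambda$.

On $\Gamma$, outside $P$, the denominator represents the section $\p_1\wedge\dots\wedge\p_N$ of $\det\cN$. This section is nonzero at $P$. It has $\deg\cN$ zeros, and $\deg\cN=Ng$ by (\ref{van}) and the Riemann-Roch theorem. The number of zeros is the same on nearby fibres, which proves (\ref{gen}). By Lemma \ref{count} the numerator does not vanish outside $P$. So the components of $\bPhi$ are independent first integrals of $\cF$, as required in the proof of Proposition \ref{main}.
\end{proof}

\begin{lemma}\label{tube}
Let $\cC'\to B'$ be a family of compact Riemann surfaces with a section $P$. Let $\cF'$ be an integrable distribution of corank $N+1$ on $\cC'\setminus P$ that nowhere contains the fibre direction. Let $\Sigma\subset\Gamma_0\setminus P$ be compact. Then a neighbourhood of $\Sigma$ in $\cC'$ admits a submersion $(q,\bchi)$ to $\Gamma_0\times\C^N$ with kernel $\cF'$, equal to $(\mathrm{id},0)$ on $\Gamma_0$.
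\end{lemma}
\begin{proof}
Take $B'$ to be a small ball. The sections of $\cO((2g+1)P)$ embed $\cC'\setminus P$ as a closed submanifold of the product of $B'$ and a vector space, so it is Stein. The bundle $T\cC'/(\cF'+T_\Gamma)$ is trivial on the open Riemann surface $\Gamma_0\setminus P$ \cite[\S30]{For}. By Cartan's Theorem B, a frame of it is represented by holomorphic vector fields $X_1,\dots,X_N$ on $\cC'\setminus P$.

The map $(q,\bchi)\mapsto\exp(\sum\chi^jX_j)\,q$ embeds a neighbourhood of $\Sigma\times\{0\}$ as a submanifold complementary to $\cF'$. Projection onto this submanifold along the local leaves is the required submersion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dress}]
Use $\mathbf F$ to glue a neighbourhood of $\Sigma\times\{0\}$ to a neighbourhood of the graph $\psi=\mathbf f_0(k)$, $R\leqslant|k|\leqslant\infty$. This gives a germ $Z$ along a curve $\Gamma$. The linearized problem is the \v{C}ech complex of $\cN(-P)$ for these two pieces, so regularity is equivalent to (\ref{van}). A curve in $Z_m$ close to $\Gamma$ is a graph over each piece, and the two graphs match exactly when (\ref{RH}) holds. Lemma \ref{kod} and Kodaira's theorem prove the direct statements.

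Conversely, take a convergent solution. Choose $R$ so large that $|k|\geqslant R$ is a disc in $\Gamma_0$ on which the series converge and $J_0\ne0$. Let $\Sigma$ be the closure of its complement, and apply Lemma \ref{tube} to $\cF$. Near $\p\Sigma$ both $(q,\bchi)$ and $\bPsi$ are complete sets of independent first integrals. Hence $\bPsi=\mathbf F(q,\bchi)$ for a biholomorphism $\mathbf F$. Restricted to $\Gamma_\bt$, this identity is (\ref{RH}).

Outside $P$ the normal bundle of the glued germ is $T\cC/(\cF+T_\Gamma)$, which is the bundle of Lemma \ref{count}. At $P$ their frames differ by the invertible matrix $G$. So (\ref{van}) holds and the data are regular.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cauchy}]
Let $\cC_X$ be the initial family over the $x$-space; it has dimension $N+1$. Along a small circle about $q_s$ the map $\bPhi_s$ is a biholomorphism, and it embeds the disc of $\Gamma_0$ bounded by this circle. Replace a neighbourhood of each such disc in $\cC_X$ by a neighbourhood of its image in $\C^{N+1}$. We obtain a germ $Z$ along $\Gamma_0$, with coordinates $(w,\psi^j)=(1/\Psi^0,\Psi^j)$ at $P$. Its normal bundle is the bundle $\cN$ of the admissible germs, so Lemma \ref{kod} gives a solution of (\ref{LS}).

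The natural map $\cC_X\to Z_m$ embeds the initial curves, and their polynomial parts are the constants $x^j$. By Kodaira's theorem they are the members of the constructed family with zero higher times. So the solution takes the prescribed initial values.

Now let any convergent solution with these data be given. Outside small discs about $P$ and the $q_s$, the commuting flows of the $D_\tau$ retract its family $\cC$ onto $\cC_X$. The functions $\bPhi_s$ and $\bPsi$ are constant along these flows. Hence the retraction and the maps $\bPhi_s$, $(w,w^m\psi)$ glue to a map $\cC\to Z_m$. It embeds $\Gamma_0$, and therefore the nearby fibres. By Kodaira's theorem and (\ref{series}), the image of $\Gamma_\bt$ is the member of the constructed family with the same $\bt$. The two solutions coincide.
\end{proof}

\section{Universality of the hierarchy}
By a \emph{regular Lax system of genus $g$} we mean a holomorphic family $\cC'\to B'$ of compact Riemann surfaces of genus $g$, with an integrable holomorphic distribution $\cF'$ on $\cC'$ of corank $N+1\geqslant2$ that nowhere contains the fibre direction. This is the usual transversality condition on a dispersionless Lax pair \cite{CK21}. The dimension of $B'$ is arbitrary, and so is the rank $N$ bundle $\cN'=T\cC'/(\cF'+T_\Gamma)$.

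\begin{prop}\label{univ}
Near any point $b_0\in B'$, a regular Lax system is induced from the hierarchy with the same $g$ and $N$. More precisely, for some $m$ there are a convergent solution of (\ref{gen}), a holomorphic map $\bt:(B',b_0)\to(B,0)$ and an isomorphism $\cC'\cong\bt^*\cC$, under which $\Psi^0,\dots,\Psi^N$ become independent first integrals of $\cF'$.

The map $\bt$ is an immersion at $b_0$, unless some nonzero vector of $T_{b_0}B'$ lies in the projection of $\cF'$ at every point of the fibre.
\end{prop}
\begin{proof}
Let $\Gamma_0$ be the fibre over $b_0$. Choose a full flag of subbundles of $\cN'|_{\Gamma_0}$, with line quotients $L_1,\dots,L_N$. Choose a point $Q$ and $n\geqslant0$ such that each $L_j(nQ)$ has degree at least $2g$. Put $m_j=\deg L_j(nQ)-g$, so that $L_j(nQ)$ has exactly $m_j+1$ independent sections.

Take $P\ne Q$ at which none of the $N$ Wronskians of these sections vanishes. Then $L_j(nQ-(m_j+1)P)$ has no sections. Its degree is $g-1$, so its $H^1$ vanishes as well.

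Near $P$ choose independent first integrals $w,\eta^1,\dots,\eta^N$ of $\cF'$, with $\eta=0$ on $\Gamma_0$ and $w$ a local parameter at $P$. After a substitution $\eta\mapsto A(w)\eta$, the frame $\p/\p\eta^j$ of $\cN'$ is adapted to the flag. Put $k=1/w$ and $\psi^j=k^{m_j}\eta^j$.

Let $\Sigma\ni Q$ be the complement in $\Gamma_0$ of a small disc $|w|<\varepsilon$, and take $(q,\bchi)$ from Lemma \ref{tube}. By the Weierstrass theorem \cite[\S26]{For}, there is a holomorphic function $\varrho$ on $\Gamma_0\setminus P$ with divisor $nQ$. Near $\p\Sigma$ define $\mathbf F$ by
\[
(k,\psi)=\mathbf F\bigl(q,\varrho(q)\bchi\bigr).
\]

The normal bundle $\cN$ of the glued germ has the frame $\varrho^{-1}\p/\p\chi^j$ on $\Sigma$ and the frame $w^{m_j}\p/\p\eta^j$ on the disc. Hence $\cN(-P)$ is filtered with quotients $L_j(nQ-(m_j+1)P)$. None of these has cohomology, so the data $\mathbf F$ are regular.

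Take $m\geqslant\max(1,2g-1,m_1,\dots,m_N)$. The restrictions of $\varrho\bchi$ and $\psi$ to the fibre over $b$ solve (\ref{RH}), with $\bt(b)$ given by the polynomial part of $\psi$. By Proposition \ref{dress} this family is induced from a solution of the hierarchy. The series $\bPsi$ pull back to $(k,\psi)$, which are independent first integrals of $\cF'$.

Finally, $\d\bt$ annihilates a vector exactly when the section of $\cN(mP)$ defined by that vector is zero. Since $\cN'\subset\cN(mP)$, this means that the vector lies in the projection of $\cF'$ along the whole fibre.
\end{proof}

Thus one puncture suffices for all regular Lax systems, including those that are naturally written with several. In particular, by Propositions \ref{ell} and \ref{univ}, the Lax pair of every holomorphic solution of (\ref{EMS}) with a smooth cubic is locally obtained from the Riemann problem (\ref{RH}) on a torus with one hole.

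\end{document}
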